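\documentclass[a4paper,11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{microtype}
\hypersetup{colorlinks=true, linkcolor=blue, citecolor=blue, urlcolor=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dd}{\mathrm d}
\newcommand{\D}{\mathrm D}
\newcommand{\sd}{\mathsf d}
\newcommand{\sC}{\mathsf C}
\newcommand{\sP}{\mathsf P}
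\newcommand{\sB}{\mathsf B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\BCD}{\mathrm{BCD}}
\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CDc}{\mathrm{CD}}
\newcommand{\EVI}{\mathrm{EVI}}

\title{\textbf{Barycenter Convexity for Three Measures\\ Characterizes Riemannian Ricci Bounds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the barycenter curvature-dimension condition $\BCD(K,\infty)$ is equivalent to the Riemannian condition $\RCD(K,\infty)$ on length metric measure spaces. No dimension bound, doubling property or local compactness is assumed. Moreover, it is enough to require Jensen's inequality for the entropy at barycenters of three measures with fixed weights.

The number three is optimal, since two measures give only the Lott--Sturm--Villani condition. It follows that a separable Banach space carrying a fully supported $\BCD(K,\infty)$ measure is a Hilbert space. We also prove the equivalence on extended metric measure spaces, and deduce that there too $\RCD(K,\infty)$ implies the existence of $\EVI_K$ gradient flows of the entropy.

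Hilbertianity is obtained by perturbing a density linearly, without passing to tangent spaces. The results on extended spaces use in addition a minimax construction of the gradient flow and an entropic penalization of the barycenter problem.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

McCann's observation \cite{McCann} that the entropy is convex along geodesics of the Wasserstein distance $W_2$ underlies the curvature-dimension condition $\CDc(K,\infty)$ of Lott--Villani and Sturm \cite{LottVillani,Sturm}. That condition does not separate Riemannian from Finsler geometry: with $K=0$, it holds for Lebesgue measure and any norm on $\R^d$ \cite[p.~926]{Villani}. The condition $\RCD(K,\infty)$ of Ambrosio--Gigli--Savar\'e \cite{AGSRCD,AGMR,Gigli} therefore adds a second axiom, \emph{infinitesimal Hilbertianity}, which asks that the Cheeger energy be a quadratic form.

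\medskip
We show here that the two axioms together amount to one convexity inequality, which involves three measures instead of two. The inequality comes from the theory of Wasserstein barycenters \cite{AguehCarlier,KimPass} and was proposed as a curvature condition by Han, Liu and Zhu \cite{HLZ,HLZSurvey}.

A \emph{metric measure space} $(X,\sd,\mm)$ will be a complete separable metric space with a fully supported Borel measure such that $\int e^{-A\sd^2(x,x_0)}\,\dd\mm(x)<\infty$ for some $A>0$ and $x_0\in X$. This standard growth condition makes the entropy well defined; for locally finite measures it follows from $\CDc(K,\infty)$ \cite[Theorem~4.24]{Sturm}. We write $\Ent(\rho\mm)=\int\rho\log\rho\,\dd\mm$, and $\cD$ denotes the set of measures in $\cP_2(X)$ with finite entropy.

\begin{definition}[BCD condition with fixed weights]\label{def:bcd}
Let $\lambda=(\lambda_1,\dots,\lambda_n)$ be positive weights with sum one. For $\mu_1,\dots,\mu_n\in\cD$ put
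\[
\Var:=\inf_{\eta\in\cD}\sum_i\lambda_iW_2^2(\eta,\mu_i),
\]
and call any minimizer a barycenter. The space satisfies $\BCD_\lambda(K,\infty)$ if every such family with $\Var<\infty$ has a barycenter $\bar\mu$ such that
\begin{equation}\label{eq:jensen}
\Ent(\bar\mu)\le\sum_i\lambda_i\Ent(\mu_i)-\frac K2\Var.
\end{equation}
It satisfies $\BCD(K,\infty)$ if this holds for all $n$ and all $\lambda$.
\end{definition}

Since $\cD$ is dense in $\cP_2(X)$, these barycenters are the usual ones.

Han, Liu and Zhu \cite{HLZ} proved that $\RCD(K,\infty)$ implies $\BCD(K,\infty)$. The first converse is due to Han and Liu \cite{HL1}: a finite-dimensional normed space with Lebesgue measure satisfies $\BCD(0,\infty)$ only if it is Euclidean. In \cite{HL2} they proved that $\BCD(K,\infty)$ implies infinitesimal Hilbertianity on locally doubling spaces with a local Poincar\'e inequality, and deduced that $\BCD(K,N)$ and $\RCD(K,N)$ are equivalent for $1<N<\infty$. Their proof blows the space up and applies a four-marginal construction over the finite-dimensional fibers of Cheeger's differentiable structure. These tools are not available for $N=\infty$.

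Our main theorem settles that case and determines how many marginals are needed.

\begin{theorem}[Three marginals characterize RCD]\label{thm:main}
Let $(X,\sd,\mm)$ be a length metric measure space and $K\in\R$. Fix $n\ge3$ and positive weights $\lambda=(\lambda_1,\dots,\lambda_n)$ with sum one, for instance $\lambda=(\frac13,\frac13,\frac13)$. Then
\[
\BCD_\lambda(K,\infty)\quad\Longleftrightarrow\quad\BCD(K,\infty)\quad\Longleftrightarrow\quad\RCD(K,\infty).
\]
\end{theorem}

For $n=2$ the first condition is equivalent to $\CDc(K,\infty)$ (Lemma~\ref{lem:two-point}), so the theorem fails. The length assumption, which is weaker than the geodesic assumption of \cite{HL1,HL2}, cannot be dropped either (Remark~\ref{rem:arc}).

The Hilbertian part of the conclusion needs neither geodesics nor a curvature bound. It uses \eqref{eq:jensen} only to first order, and it holds also on the \emph{extended} metric measure spaces of \cite{AES}. These allow infinite distances and include the Wiener space; see Section~\ref{subsec:spaces}.

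\begin{theorem}[First-order rigidity]\label{thm:hilbert}
Let $(X,\sd,\mm)$ be a metric measure space or an extended one, and fix weights $\lambda$ with $n\ge3$. Let $\omega\ge0$ be nondecreasing, with $\omega(r)=o(r)$ as $r\downarrow0$. Suppose that all $\mu_1,\dots,\mu_n\in\cD$ with sufficiently small variance have a barycenter $\bar\mu$ such that
\begin{equation}\label{eq:first-order}
\Ent(\bar\mu)\le\sum_i\lambda_i\Ent(\mu_i)+\omega\bigl(\sqrt{\Var}\bigr).
\end{equation}
Then the space is infinitesimally Hilbertian.
\end{theorem}

For normed spaces we obtain the theorem of \cite{HL1} without restriction on the dimension, the measure or the curvature constant.

\begin{corollary}[Banach spaces]\label{cor:banach}
Fix weights $\lambda$ with $n\ge3$. A separable Banach space $E$ carries a measure $\mm$ for which $(E,\|\cdot\|,\mm)$ is a $\BCD_\lambda(K,\infty)$ metric measure space for some $K\in\R$ if and only if its norm comes from an inner product.
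\end{corollary}

Three marginals also suffice in the finite-dimensional theorem of \cite{HL2}; this is Corollary~\ref{cor:finite}. We do not treat the version of \eqref{eq:jensen} with a constant additive error, which is studied in \cite{HL2} as well.

\medskip
The BCD condition was originally formulated on extended spaces, where it was derived from the existence of gradient flows of the entropy satisfying the evolution variational inequality $\EVI_K$ \cite{HLZ}. We reverse this implication, and we extend Theorem~\ref{thm:main} to that setting.

\begin{theorem}[Extended spaces]\label{thm:extended}
Let $(X,\sd,\mm)$ be an extended metric measure space and $K\in\R$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\BCD(K,\infty)$ holds if and only if every $\mu\in\cD$ is the starting point of an $\EVI_K$ gradient flow of the entropy.
\item If $(\cD,W_2)$ is a length space, these conditions are equivalent to $\RCD(K,\infty)$, and to $\BCD_\lambda(K,\infty)$ for any fixed $\lambda$ with $n\ge3$.
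\end{enumerate}
In particular, $\RCD(K,\infty)$ implies the existence of $\EVI_K$ flows from every $\mu\in\cD$.
\end{theorem}

On metric measure spaces the last assertion is a main result of \cite{AGSRCD,AGMR}. For extended spaces, Suzuki and Yokota \cite{SY} record the implication from RCD to EVI as unknown.

On an extended space, Definition~\ref{def:bcd} minimizes over $\cD$, whereas \cite{HLZ} minimizes over all probability measures. A barycenter in the latter sense that satisfies \eqref{eq:jensen} lies in $\cD$. Hence the condition of \cite{HLZ} implies ours, and every consequence of BCD proved here applies to it. In the converse direction we claim minimality only within $\cD$.

\phantomsection
\subsection*{Proof strategy}

There are three arguments. Theorems~\ref{thm:main} and~\ref{thm:hilbert} need only the first. A bar over a function denotes the weighted mean, as in $\bar w=\sum_i\lambda_iw_i$.

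\medskip\noindent\textit{The linear perturbation method.}
Potentials with zero sum calibrate barycenters \cite{CarlierEkeland,AguehCarlier}, and \cite{HL1} uses them to build families whose barycenter is known. We keep the zero-sum condition but never locate the barycenter. Given functions $w_i$, we apply Jensen's inequality to the measures $(1+th_i)\nu$, with $\nu$ proportional to $e^{\bar w}\mm$, and test against the functions $w_i-\bar w$. The unknown barycenter cancels. Up to a localization term, what remains is
\begin{equation}\label{eq:key}
\sum_i\lambda_i\int|\D(w_i-\bar w)|^2e^{\bar w}\,\dd\mm\le\sum_i\lambda_i\int|\D w_i|^2e^{\bar w}\,\dd\mm .
\end{equation}
The $w_i$ are unconstrained, so they can be approximated by Lipschitz functions independently of one another. This is why no differentiable structure is needed. After scaling, \eqref{eq:key} says that centroids minimize mean squared distance for the Sobolev seminorm, which forces the parallelogram law.

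\medskip\noindent\textit{The minimax method.}
One time step of $\EVI_K$ is a system of convex inequalities for an unknown measure. By \eqref{eq:jensen}, a barycenter solves any given convex combination of them. Separation and compactness then solve the whole system, as in Minty's approach to Kirszbraun's theorem \cite{Minty}.

\medskip\noindent\textit{The penalization method.}
For the entropically penalized barycenters of \cite{BCP,CEK}, the condition $\CDc(K,\infty)$ bounds the failure of Jensen's inequality by the failure of \eqref{eq:key} for suitably scaled Kantorovich potentials. Since \eqref{eq:key} holds on infinitesimally Hilbertian spaces, RCD implies BCD without any use of the heat flow.

\phantomsection
\subsection*{Organization.}
Section~\ref{sec:preliminaries} fixes the setting and proves the auxiliary estimates. Sections~\ref{sec:hilbert}, \ref{sec:evi} and~\ref{sec:converse} carry out the three arguments in the order above. Section~\ref{sec:proofs} assembles the main theorems and the corollaries.

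\section{Preliminaries}\label{sec:preliminaries}

\subsection{Spaces, transport, and entropy}\label{subsec:spaces}

The \emph{metric case} is the setting of the introduction. There $\Lip_b$ denotes the bounded Lipschitz functions, and $\Ent>-\infty$ is $W_2$-lower semicontinuous on $\cP_2(X)$.

In the \emph{extended case} \cite{AES,Savare}, $X$ is a Hausdorff space, $\mm$ is a Radon probability measure, and $\sd$ is a complete distance with values in $[0,\infty]$. Here $\Lip_b$ denotes the bounded continuous $\sd$-Lipschitz functions. One requires that they generate the topology, and that $\sd(x,y)$ be the supremum of $|f(x)-f(y)|$ over the $1$-Lipschitz $f\in\Lip_b$. The distance $W_2$ is defined through Radon couplings, and optimal couplings exist. The set $\cD$ consists of all probability measures with finite entropy, and $\Ent\ge0$.

In the extended case we identify measures in $\cD$ with their densities, and ``weak'' refers to the weak topology of $L^1(\mm)$. The sublevels of $\Ent$ are weakly compact and weakly sequentially compact. The functions $\Ent$ and $W_2^2(\cdot,\sigma)$ are weakly lower semicontinuous, and convex under linear interpolation of measures; see \cite[Sections~2 and~5]{AES}. Thus, in both cases,
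\begin{equation}\label{eq:complete}
\text{the sublevels of $\Ent$ in $\cD$ are complete for $W_2$.}
\end{equation}

We write $\sC:=\frac12W_2^2$. The condition $\CDc(K,\infty)$ asks that any $\eta_0,\eta_1\in\cD$ at finite distance be joined by a $W_2$-geodesic with
\begin{equation}\label{eq:cd}
\Ent(\eta_s)\le(1-s)\Ent(\eta_0)+s\Ent(\eta_1)-Ks(1-s)\,\sC(\eta_0,\eta_1),\qquad s\in[0,1].
\end{equation}
We call $(\cD,W_2)$ a \emph{length space} if for all such $\eta_0,\eta_1$, all $s\in(0,1)$ and all $\varepsilon>0$, there is $\eta\in\cD$ with
\[
W_2(\eta_0,\eta)\le sW_2(\eta_0,\eta_1)+\varepsilon,\qquad W_2(\eta,\eta_1)\le(1-s)W_2(\eta_0,\eta_1)+\varepsilon .
\]
This follows from $\CDc(K,\infty)$. In the metric case it also holds whenever $X$ is a length space, because $\cD$ is then dense in the length space $\cP_2(X)$.

\subsection{Relaxed gradients}

The asymptotic Lipschitz constant of $f$ is $\lip f(x):=\inf_U\Lip(f;U)$, where $U$ runs over the open neighbourhoods of $x$ and $\Lip(f;U)$ is the Lipschitz constant on $U$. Let $\cB$ be the space of bounded Borel functions, required to have bounded support in the metric case. The Cheeger energy $\Ch$ is the lower semicontinuous envelope in $L^2(\mm)$ of $\frac12\int(\lip f)^2\dd\mm$, $f\in\Lip_b\cap\cB$. On its domain $W^{1,2}$ it equals $\frac12\int|\D f|^2\dd\mm$, where $|\D f|$ is the minimal relaxed gradient. In both cases, $\RCD(K,\infty)$ means that $\CDc(K,\infty)$ holds and $\Ch$ is a quadratic form.

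Put $\cS:=W^{1,2}\cap\cB$. We use the following standard facts; see \cite{AGSheat,ACD} for the metric case and \cite{AES,Savare} for the extended case.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $|\D(af+bg)|\le|a||\D f|+|b||\D g|$, and $|\D f|\le\lip f$ for $f\in\Lip_b\cap\cB$. If $f_k\to f$ in $L^2(\mm)$ and $|\D f_k|\le G_k\rightharpoonup G$ in $L^2(\mm)$, then $f\in W^{1,2}$ and $|\D f|\le G$.
\item\label{S2} For $f\in\cS$ there are $f_k\in\Lip_b$ with $|f_k|\le\|f\|_\infty$ such that $f_k\to f$ and $\lip f_k\to|\D f|$ in $L^2(\mm)$. In the metric case, after a cutoff, the $f_k$ are supported within distance $1$ of the support of $f$.
\item\label{S3} $|\D f|=|\D g|$ almost everywhere on $\{f=g\}$. By truncation and cutoff, $\cS$ is dense in $W^{1,2}$.
\item\label{S4} If $\Ch$ is quadratic, then $|\D f|^2=\Gamma(f,f)$ for a symmetric bilinear map $\Gamma$ with values in $L^1(\mm)$; see \cite[Section~4.3]{AGSRCD}, \cite[Section~4.3]{Gigli} and \cite[Section~12]{AES}.
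\end{enumerate}

\subsection{Transport and energy to first order}

For $\nu\in\cD$ and $h\in L^\infty(\nu)$ set
\[
\sP_\nu(u):=\frac12\int(\lip u)^2\,\dd\nu,\qquad
\sP^*_\nu(h):=\sup_{\varphi\in\Lip_b}\Bigl\{\int\varphi h\,\dd\nu-\sP_\nu(\varphi)\Bigr\}.
\]
Testing with constants shows that $\sP_\nu^*(h)<\infty$ forces $\int h\,\dd\nu=0$.

\begin{lemma}[Duality]\label{lem:duality}
Let the density of $\nu\in\cD$ be bounded. Assume that it is bounded away from zero, on each bounded set in the metric case and on $X$ in the extended case. If $f\in\cB$ and
\[
S:=\sup_{h\in L^\infty(\nu)}\Bigl\{\int fh\,\dd\nu-\sP_\nu^*(h)\Bigr\}<\infty,
\]
then $f\in W^{1,2}$ and $\frac12\int|\D f|^2\dd\nu\le S$.
\end{lemma}

\begin{proof}
The functional $\sP_\nu$ is convex. By the Fenchel--Moreau theorem in $L^1(\nu)$, there are $\varphi_k\in\Lip_b$ with $\varphi_k\to f$ in $L^1(\nu)$ and $\limsup_k\sP_\nu(\varphi_k)\le S$. After truncation, $|\varphi_k|\le\|f\|_\infty$.

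In the metric case, let $\chi:X\to[0,1]$ be Lipschitz, boundedly supported, and equal to $1$ near the support of $f$. In the extended case let $\chi=1$. Then $\chi\varphi_k\to f$ in $L^2(\mm)$, and
\[
\lip(\chi\varphi_k)\le\chi\lip\varphi_k+|\varphi_k|\lip\chi .
\]
The last term tends to zero in $L^2(\mm)$. Along a subsequence, $\chi\lip\varphi_k\rightharpoonup G$ in $L^2(\mm)$, and $\frac12\int G^2\dd\nu\le S$. Now apply \ref{S1}.
\end{proof}

The next estimate is a form of Kuwada's lemma \cite{GKO,AGSheat}.

\begin{lemma}[Cost of a linear perturbation]\label{lem:kuwada}
If $\sP_\nu^*(h)<\infty$, $t>0$ and $t\|h\|_\infty<1$, then
\[
\sC\bigl(\nu,(1+th)\nu\bigr)\le\frac{t^2}{1-t\|h\|_\infty}\,\sP_\nu^*(h).
\]
\end{lemma}

\begin{proof}
Write $\sd$ as the supremum of a directed family of bounded continuous semidistances $\sd_j$. In the metric case take $\sd_j=\sd\wedge j$. In the extended case take $\sd_j(x,y)=\max_{f\in j}|f(x)-f(y)|$, where $j$ is a finite set of $1$-Lipschitz functions in $\Lip_b$. By compactness of the set of couplings and monotone convergence, $\sC$ is the supremum of the optimal costs for $\sd_j^2/2$.

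Put $\nu_s=(1+sth)\nu$. By Kantorovich duality it suffices to bound $\int Q_1\varphi\,\dd\nu_1-\int\varphi\,\dd\nu_0$, where $\varphi$ is bounded and $\sd_j$-Lipschitz and
\[
Q_0\varphi=\varphi,\qquad Q_s\varphi(x)=\inf_y\Bigl\{\varphi(y)+\frac{\sd_j^2(x,y)}{2s}\Bigr\}.
\]
The functions $Q_s\varphi$ belong to $\Lip_b$ and are Lipschitz in $s$, uniformly in $x$. For $s>0$ their right derivative satisfies $\partial_s^+Q_s\varphi\le-\frac12(\lip Q_s\varphi)^2$ everywhere. This is proved in \cite[Section~3]{ACD} with the asymptotic Lipschitz constant for $\sd_j$, which dominates ours. Hence, with $b=1-t\|h\|_\infty$,
\[
\frac{\dd^+}{\dd s}\int Q_s\varphi\,\dd\nu_s
\le t\int Q_s\varphi\,h\,\dd\nu-b\,\sP_\nu(Q_s\varphi)\le\frac{t^2}b\,\sP^*_\nu(h),
\]
by the two-homogeneity of $\sP_\nu$. Integrate over $s\in[0,1]$.
\end{proof}

\begin{lemma}[First variation of an integral]\label{lem:variation}
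Let $\nu\in\cD$ and $u=w-V$, where $w\in\Lip_b$. Here $V=0$ or, in the metric case, $V=a\,\sd^2(\cdot,B)$ for a ball $B$ and some $a>0$. There is a function $\epsilon(t)\to0$ as $t\downarrow0$ such that, for all small $t>0$,
\[
\Bigl|\int u\,\dd\mu-\int u\,\dd\eta\Bigr|\le\frac{\sC(\mu,\eta)}t+\beta t\bigl(\sP_\nu(u)+\epsilon(t)\bigr)
\]
whenever $\mu,\eta\in\cD$, $\beta\ge1$ and $\mu\le\beta\nu$.
\end{lemma}

\begin{proof}
Put $L(x)=\Lip(w;X)+2a\,\sd(x,B)$, with $a=0$ if $V=0$. Then $L\in L^2(\nu)$. For $4at\le1$ and $d=\sd(x,y)<\infty$,
\[
|u(x)-u(y)|\le L(x)d+\frac{d^2}{4t}.
\]
The right-hand side is always at most $d^2/(2t)+tL(x)^2$, and it is at most $d^2/(2t)$ if $d\ge4tL(x)$.

Let $U^r=\{y:\sd(y,U)<r\}$ and $\ell_r(x)=\inf_U\Lip(u;U^r)$, the infimum being over open neighbourhoods of $x$. The function $\ell_r$ is upper semicontinuous. It decreases to $\lip u$ as $r\downarrow0$, because the $\sd_j$-balls centred at $x$ form a neighbourhood basis. If $d<r$, then
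\[
|u(x)-u(y)|\le\ell_r(x)d\le\frac{d^2}{2t}+\frac t2\ell_r(x)^2 .
\]
Define $R_t=\min\{L^2,\frac12\ell_{\sqrt t}^2\}$ where $4tL<\sqrt t$, and $R_t=L^2$ elsewhere. The preceding bounds give
\[
|u(x)-u(y)|\le\frac{\sd^2(x,y)}{2t}+tR_t(x)\qquad\forall x,y\in X.
\]
Integrate this against an optimal coupling of $\mu$ and $\eta$. Since $0\le R_t\le L^2$, Fatou's lemma gives $\limsup_{t\downarrow0}\int R_t\,\dd\nu\le\sP_\nu(u)$.
\end{proof}

\subsection{A lemma on centroids}

For norms, the following characterization of inner products is known; see \cite{Chelidze}. We give a short proof that also covers seminorms.

\begin{lemma}\label{lem:centroid}
Let $Q$ be the square of a seminorm on a real vector space, and fix weights $\lambda$ with $n\ge3$. Suppose that
\[
\sum_i\lambda_iQ(x_i)\le\sum_i\lambda_iQ(x_i+z)\qquad\text{for all $z$, whenever }\sum_i\lambda_ix_i=0 .
\]
Then $Q$ satisfies the parallelogram identity.
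\end{lemma}

\begin{proof}
We may assume that the space is $\R^2$. The gradient $\nabla Q$ exists almost everywhere, is locally bounded, and satisfies $\nabla Q(cx)=c\nabla Q(x)$ for $c\ne0$. Take
\[
x_1=\frac x{\lambda_1},\qquad x_2=\frac y{\lambda_2},\qquad x_3=\dots=x_n=-\frac{x+y}{1-\lambda_1-\lambda_2}.
\]
Differentiating at $z=0$ gives $\nabla Q(x)+\nabla Q(y)=\nabla Q(x+y)$ for almost every $(x,y)$. Integrating in $y$ against a test function of integral one shows that $\nabla Q$ agrees almost everywhere with a continuous map. That map is additive, hence linear. Since $Q$ is locally Lipschitz and $Q(0)=0$, it is a quadratic form.
\end{proof}

\section{Hilbertianity from three marginals}\label{sec:hilbert}

Throughout this section the hypotheses of Theorem~\ref{thm:hilbert} are in force.

\subsection{The linear perturbation}

\begin{proposition}[Weighted centroid inequality]\label{prop:weighted}
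For all $w_1,\dots,w_n\in\cS$,
\begin{equation}\label{eq:weighted}
\sum_i\lambda_i\int|\D(w_i-\bar w)|^2e^{\bar w}\,\dd\mm\le\sum_i\lambda_i\int|\D w_i|^2e^{\bar w}\,\dd\mm+J.
\end{equation}
In the extended case $J=0$. In the metric case $J$ is finite, and depends on the $w_i$ only through a ball containing their supports.
\end{proposition}

\begin{proof}
\emph{Step 1: The marginals.}

In the extended case let $V=0$. In the metric case, choose $R$ so that the supports lie in $B_{R-2}(x_0)$, and let $V=a\,\sd^2(\cdot,B_R(x_0))$. We take $a$ so large that $e^{-V}\mm$ is finite and has finite second moment. Put $J=\int(\lip V)^2e^{-V}\dd\mm<\infty$.

In Steps 1--3 we assume that $w_i\in\Lip_b$, and in the metric case we allow supports in $B_{R-1}(x_0)$. Set
\[
u_i=w_i-V,\qquad f_i=w_i-\bar w=u_i-\bar u,\qquad\nu=Z^{-1}e^{\bar u}\mm\in\cD,
\]
where $Z$ is the normalizing constant. Choose any $h_i\in L^\infty(\nu)$ with $\sP_\nu^*(h_i)<\infty$. For small $t>0$ let
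\[
\mu_i^t:=(1+th_i)\nu\in\cD .
\]
By Lemma~\ref{lem:kuwada}, this family has variance $O(t^2)$. Let $\bar\mu^t$ be a barycenter satisfying \eqref{eq:first-order}. Comparison with $\nu$ gives
\begin{equation}\label{eq:cost}
\sum_i\lambda_i\sC(\bar\mu^t,\mu_i^t)\le\sum_i\lambda_i\sC(\nu,\mu_i^t)\le t^2\sum_i\lambda_i\sP^*_\nu(h_i)+o(t^2).
\end{equation}

\medskip\noindent\emph{Step 2: Linearization of Jensen's inequality.}

For $\eta\in\cD$ we have $\Ent(\eta)=\Ent_\nu(\eta)+\int\bar u\,\dd\eta-\log Z$, where $\Ent_\nu$ is the entropy relative to $\nu$. Moreover, $\Ent_\nu(\bar\mu^t)\ge0$ and $\Ent_\nu(\mu_i^t)\le t^2\int h_i^2\dd\nu$. Thus \eqref{eq:first-order} implies
\begin{equation}\label{eq:linearized}
\sum_i\lambda_i\int\bar u\,\dd(\mu_i^t-\bar\mu^t)\ge-o(t).
\end{equation}

\medskip\noindent\emph{Step 3: Elimination of the barycenter.}

Because $\sum_i\lambda_if_i=0$,
\[
\sum_i\lambda_i\int f_i\,\dd(\mu_i^t-\bar\mu^t)=t\sum_i\lambda_i\int f_ih_i\,\dd\nu .
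\]
Add \eqref{eq:linearized}, and apply Lemma~\ref{lem:variation} to $u_i=f_i+\bar u$ with $\beta=1+t\|h_i\|_\infty$:
\[
\begin{aligned}
t\sum_i\lambda_i\int f_ih_i\,\dd\nu
&\le\sum_i\lambda_i\int u_i\,\dd(\mu_i^t-\bar\mu^t)+o(t)\\
&\le\frac1t\sum_i\lambda_i\sC(\mu_i^t,\bar\mu^t)+t\sum_i\lambda_i\sP_\nu(u_i)+o(t).
\end{aligned}
\]
Insert \eqref{eq:cost}, divide by $t$ and let $t\downarrow0$. This yields
\[
\sum_i\lambda_i\Bigl(\int f_ih_i\,\dd\nu-\sP_\nu^*(h_i)\Bigr)\le\sum_i\lambda_i\sP_\nu(u_i).
\]
The $h_i$ were chosen independently, so Lemma~\ref{lem:duality} gives
\[
\sum_i\lambda_i\int|\D f_i|^2\,\dd\nu\le\sum_i\lambda_i\int(\lip u_i)^2\,\dd\nu .
\]
Every point has a neighbourhood on which either $V$ or all the $w_i$ vanish. Multiplying by $Z$, we therefore obtain
\begin{equation}\label{eq:unrelaxed}
\sum_i\lambda_i\int|\D(w_i-\bar w)|^2e^{\bar w}\,\dd\mm\le\sum_i\lambda_i\int(\lip w_i)^2e^{\bar w}\,\dd\mm+J .
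\end{equation}

\medskip\noindent\emph{Step 4: Relaxation.}

Now let $w_i\in\cS$. Approximate each $w_i$ by a sequence $w_i^k$ as in \ref{S2}, and apply \eqref{eq:unrelaxed} to $(w_1^k,\dots,w_n^k)$. Along a subsequence, $\bar w^k\to\bar w$ boundedly and almost everywhere. The right-hand sides then converge to that of \eqref{eq:weighted}.

By \ref{S1}, along a further subsequence, $|\D(w_i^k-\bar w^k)|$ converges weakly in $L^2(\mm)$ to some $G_i\ge|\D(w_i-\bar w)|$. Hence $|\D(w_i^k-\bar w^k)|e^{\bar w^k/2}\rightharpoonup G_ie^{\bar w/2}$. Weak lower semicontinuity of the norm gives \eqref{eq:weighted}.
\end{proof}

\subsection{The centroid inequality makes the energy quadratic}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Let $f_1,\dots,f_n,g\in\cS$ with $\sum_i\lambda_if_i=0$, and fix $\varepsilon>0$. The function
\[
\Psi(s):=\sum_i\lambda_i\int|\D(f_i+s\varepsilon g)|^2e^{\varepsilon g}\,\dd\mm
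\]
is convex. For $s>0$, apply \eqref{eq:weighted} to $w_i=f_i/s+\varepsilon g$, whose mean is $\varepsilon g$. After multiplication by $s^2$ it reads
\[
\Psi(0)\le\Psi(s)+s^2J,
\]
with $J$ independent of $s$. Thus $\Psi'(0+)\ge0$, and convexity gives $\Psi(0)\le\Psi(1/\varepsilon)$. Letting $\varepsilon\downarrow0$ removes the weight:
\[
\sum_i\lambda_i\Ch(f_i)\le\sum_i\lambda_i\Ch(f_i+g).
\]
By Lemma~\ref{lem:centroid}, $\Ch$ satisfies the parallelogram identity on $\cS$. By \ref{S3}, it does so on $W^{1,2}$.
\end{proof}

\section{Gradient flows from BCD}\label{sec:evi}

This section and the next concern the extended case. Put $I(h)=\int_0^he^{Kr}\dd r$, so that $e^{Kh}=1+KI(h)$. For $\mu\in\cD$, let $\cD_\mu$ be the set of measures in $\cD$ at finite distance from $\mu$. For $h>0$, we call $\eta\in\cD_\mu$ an \emph{$h$-step from $\mu$} if
\begin{equation}\label{eq:step}
e^{Kh}\sC(\eta,\sigma)-\sC(\mu,\sigma)\le I(h)\bigl(\Ent(\sigma)-\Ent(\eta)\bigr)\qquad\forall\sigma\in\cD_\mu .
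\end{equation}
An \emph{$\EVI_K$ gradient flow} is a $W_2$-continuous curve $(\mu_t)_{t\ge0}$ in $\cD$ such that $\mu_t$ is a $(t-s)$-step from $\mu_s$ whenever $s<t$. By \cite[Proposition~3.1]{DS}, this is the integral form of
\[
\frac{\dd^+}{\dd t}\sC(\mu_t,\sigma)+K\sC(\mu_t,\sigma)\le\Ent(\sigma)-\Ent(\mu_t).
\]

\subsection{The minimax step}

\begin{proposition}[Existence of steps]\label{prop:step}
Under $\BCD(K,\infty)$, there is an $h$-step from every $\mu\in\cD$, for every $h>0$.
\end{proposition}

\begin{proof}
Let $g_\sigma(\eta)$ be the left-hand side of \eqref{eq:step} minus the right-hand side. It is finite and convex on the convex set $\cD_\mu$, and its sublevels are weakly compact. By the finite intersection property, it suffices to prove the following: given $\sigma_1,\dots,\sigma_k\in\cD_\mu$ and $\varepsilon>0$, some $\eta\in\cD_\mu$ satisfies $g_{\sigma_i}(\eta)\le\varepsilon$ for all $i$.

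Suppose not. Then $(\varepsilon,\dots,\varepsilon)$ lies outside the nonempty convex set
\[
\{z\in\R^k:\text{ there is $\eta\in\cD_\mu$ with $g_{\sigma_i}(\eta)\le z_i$ for all $i$}\}.
\]
This set is stable under increasing the coordinates. Separation therefore gives $\alpha_i\ge0$ with sum one such that $\sum_i\alpha_ig_{\sigma_i}\ge\varepsilon$ on $\cD_\mu$. Discard the zero weights, and let $\bar\mu\in\cD_\mu$ be a barycenter of the $\sigma_i$ with weights $\alpha_i$ that satisfies \eqref{eq:jensen}. Then
\[
\sum_i\alpha_ig_{\sigma_i}(\bar\mu)
=\Bigl[\frac12\Var-\sum_i\alpha_i\sC(\mu,\sigma_i)\Bigr]
+I(h)\Bigl[\Ent(\bar\mu)+\frac K2\Var-\sum_i\alpha_i\Ent(\sigma_i)\Bigr].
\]
Both brackets are nonpositive, a contradiction.
\end{proof}

\subsection{Convergence of the scheme}

The passage from discrete to continuous inequalities follows the ideas of \cite[Chapter~4]{AGSbook}. It is short here because steps can be composed.

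\begin{proposition}[BCD gives EVI flows]\label{prop:evi}
Under $\BCD(K,\infty)$, an $\EVI_K$ gradient flow starts from every $\mu\in\cD$.
\end{proposition}

\begin{proof}
\emph{Step 1: Composition.}

Let $\eta$ be an $h$-step from $\zeta$. Testing with $\sigma=\zeta$ gives
\begin{equation}\label{eq:dissipation}
e^{Kh}\sC(\eta,\zeta)\le I(h)\bigl(\Ent(\zeta)-\Ent(\eta)\bigr),
\end{equation}
so steps do not increase the entropy. If $\eta'$ is an $h'$-step from $\eta$, then it is an $(h+h')$-step from $\zeta$. To see this, add $e^{Kh}$ times the inequality for $\eta'$ to the inequality for $\eta$, and use $\Ent(\eta')\le\Ent(\eta)$ and $I(h)+e^{Kh}I(h')=I(h+h')$.

\medskip\noindent\emph{Step 2: Comparison of two chains.}

Let $h\le1$. Let $(\eta_k)$ and $(\zeta_k)$ be two sequences of successive $h$-steps with $\eta_0=\zeta_0=\mu$, and put $c_k=\sC(\eta_k,\zeta_k)$. Test the inequality for $\eta_{k+1}$ with $\zeta_k$, and the inequality for $\zeta_{k+1}$ with $\eta_{k+1}$. Their sum is
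\[
e^{Kh}c_{k+1}\le c_k+(1-e^{Kh})\,\sC(\eta_{k+1},\zeta_k)+I(h)\bigl(\Ent(\zeta_k)-\Ent(\zeta_{k+1})\bigr).
\]
Now use $\sC(\eta_{k+1},\zeta_k)\le2c_k+2\sC(\eta_{k+1},\eta_k)$ and \eqref{eq:dissipation}. With $E_k=\Ent(\eta_k)+\Ent(\zeta_k)$, we find a constant $A$, depending only on $K$, such that
\[
c_{k+1}\le(1+Ah)c_k+Ah(E_k-E_{k+1}).
\]
Since $E_k$ is nonnegative and nonincreasing, it follows that
\begin{equation}\label{eq:cauchy}
c_k\le2Ah\,e^{Akh}\Ent(\mu).
\end{equation}

\medskip\noindent\emph{Step 3: The limit.}

For each $l\in\mathbb N$, use Proposition~\ref{prop:step} to choose successive $2^{-l}$-steps $\mu^l_t$, $t\in2^{-l}\mathbb N$, with $\mu_0^l=\mu$. If $l'\ge l$, Step 1 shows that the restriction of $\mu^{l'}$ to $2^{-l}\mathbb N$ also consists of successive $2^{-l}$-steps. By \eqref{eq:cauchy} and \eqref{eq:complete}, $\mu_t^l$ converges to some $\mu_t\in\cD$ for each dyadic $t$, and $\Ent(\mu_t)\le\Ent(\mu)$.

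Inequality \eqref{eq:step} is preserved when $h$ converges and both measures converge in $W_2$. Hence $\mu_t$ is a $(t-s)$-step from $\mu_s$ for dyadic $s<t$. By \eqref{eq:dissipation}, the curve is locally $\frac12$-H\"older. Its continuous extension to $[0,\infty)$ is the required flow.
\end{proof}

\section{BCD from Hilbertianity}\label{sec:converse}

We remain in the extended case. To have bounded potentials, we truncate the cost. Let $\sC_M$ be the optimal transport cost for $\min\{\sd^2/2,M\}$. Its square root satisfies the triangle inequality. It is convex and weakly lower semicontinuous in each argument, and $\sC_M\uparrow\sC$ as $M\uparrow\infty$ by compactness of the set of couplings. Moreover,
\begin{equation}\label{eq:tv}
|\sC_M(\eta,\sigma)-\sC_M(\eta',\sigma)|\le\frac M2\|\eta-\eta'\|_1 .
\end{equation}
Indeed, one can keep an optimal plan on the common part of $\eta$ and $\eta'$ and couple the remaining mass arbitrarily.

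\begin{proposition}[RCD gives Jensen's inequality]\label{prop:converse}
An extended $\RCD(K,\infty)$ space satisfies $\BCD(K,\infty)$.
\end{proposition}

\begin{proof}
Let $\sigma_1,\dots,\sigma_n\in\cD$ have finite variance for the weights $\lambda$. Put
\[
\sB=\sum_i\lambda_i\sC(\cdot,\sigma_i),\qquad\sB_M=\sum_i\lambda_i\sC_M(\cdot,\sigma_i).
\]
Fix $\tau>0$. By weak compactness, $\sB_M+\tau\Ent$ has a minimizer $\mu^M\in\cD$; let $m_M$ be the minimum value. In Steps 1--3 we also fix $M$, and write $\mu=\mu^M$.

\medskip\noindent\emph{Step 1: Potentials and their energy.}

By \eqref{eq:tv}, infimal convolution with $M\|\cdot\|_1$ extends $\sC_M(\cdot,\sigma_i)$ from the probability densities to a convex $M$-Lipschitz function $\Phi_i$ on $L^1(\mm)$. The sum rule for subdifferentials gives $\varphi_i\in\partial\Phi_i(\mu)$, with $\|\varphi_i\|_\infty\le M$, such that $\mu$ minimizes $\zeta\mapsto\int\bar\varphi\,\dd\zeta+\tau\Ent(\zeta)$. Therefore
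\begin{equation}\label{eq:gibbs}
\mu=Z^{-1}e^{-\bar\varphi/\tau}\mm .
\end{equation}

Let $h\in L^\infty(\mu)$ with $\sP_\mu^*(h)<\infty$. For small $t>0$, the subgradient inequality and the triangle inequality give
\[
t\int\varphi_ih\,\dd\mu\le\Bigl(\sqrt{\Phi_i(\mu)}+\sqrt{\sC(\mu,(1+th)\mu)}\Bigr)^2-\Phi_i(\mu).
\]
Divide by $t$ and let $t\downarrow0$. By Lemma~\ref{lem:kuwada},
\[
\int\varphi_ih\,\dd\mu\le2\sqrt{\Phi_i(\mu)\sP_\mu^*(h)}\le\Phi_i(\mu)+\sP^*_\mu(h).
\]
Lemma~\ref{lem:duality} shows that $\varphi_i\in W^{1,2}$ and $\frac12\int|\D\varphi_i|^2\dd\mu\le\Phi_i(\mu)$.

Set $u_i=\varphi_i-\bar\varphi$. By \ref{S4}, $\sum_i\lambda_i|\D u_i|^2=\sum_i\lambda_i|\D\varphi_i|^2-|\D\bar\varphi|^2$. Hence
\begin{equation}\label{eq:energy}
\sum_i\frac{\lambda_i}2\int|\D u_i|^2\,\dd\mu\le\sB_M(\mu).
\end{equation}
This is the only use of Hilbertianity.

\medskip\noindent\emph{Step 2: Passage to Lipschitz functions.}

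For bounded $v$ put $F_{i,v}(\zeta)=\Phi_i(\zeta)+\tau\Ent(\zeta)-\int v\,\dd\zeta$. The subgradient inequality and \eqref{eq:gibbs} give
\begin{equation}\label{eq:strong}
F_{i,u_i}(\zeta)-F_{i,u_i}(\mu)\ge\tau\Ent_\mu(\zeta)\qquad\forall\zeta\in\cD .
\end{equation}
Let $v\in\Lip_b$ with $|v|\le2M$, and let $\eta$ minimize $F_{i,v}$ on $\cD$. As in Step 1, the density of $\eta$ is proportional to $e^{(v-\varphi)/\tau}$ for some $\varphi$ with $|\varphi|\le M$. It is therefore at most $e^{6M/\tau}$. From \eqref{eq:strong} and $F_{i,v}(\eta)\le F_{i,v}(\mu)$ we get
\[
\tau\Ent_\mu(\eta)\le\int(v-u_i)\,\dd(\eta-\mu).
\]
Let $v$ run through an approximation of $u_i$ as in \ref{S2}. By Pinsker's inequality, the corresponding minimizers converge to $\mu$ in $L^1(\mm)$, and their densities are uniformly bounded. We can thus choose $v_i\in\Lip_b$ and a minimizer $\eta_i\le e^{6M/\tau}\mm$ of $F_{i,v_i}$ such that
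\begin{equation}\label{eq:choice}
\|\eta_i-\mu\|_1\le\frac1{M^2},\quad
|\Ent(\eta_i)-\Ent(\mu)|\le\frac1M,\quad
\sP_{\eta_i}(v_i)\le\frac12\int|\D u_i|^2\dd\mu+\frac1M .
\end{equation}

\medskip\noindent\emph{Step 3: Variation along a geodesic.}

Let $\pi_i$ be optimal for $\sC_M(\eta_i,\sigma_i)$. Put $H=\{\sd^2/2>M\}$ and $\theta_i=\pi_i(H)$. We modify $\sigma_i$ by leaving in place the mass that would travel far:
\[
\sigma_i':=(p_2)_\#(\pi_i|_{H^c})+(p_1)_\#(\pi_i|_H),
\]
where $p_1,p_2$ are the projections. Since $\sigma_i'\le\sigma_i+\eta_i$, it belongs to $\cD$. By construction, $c_i:=\sC(\eta_i,\sigma_i')\le\Phi_i(\eta_i)-M\theta_i$. Also $\|\sigma_i'-\sigma_i\|_1\le2\theta_i$, so \eqref{eq:tv} gives
\begin{equation}\label{eq:majorant}
\Phi_i(\zeta)\le\sC(\zeta,\sigma_i')+M\theta_i\qquad\forall\zeta\in\cD .
\end{equation}
Taking $\zeta=\eta_i$ shows that $c_i=\Phi_i(\eta_i)-M\theta_i$.

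Let $(\zeta_s)$ be a geodesic from $\eta_i$ to $\sigma_i'$ satisfying \eqref{eq:cd}. By \eqref{eq:majorant}, \eqref{eq:cd} and Lemma~\ref{lem:variation} respectively, as $s\downarrow0$,
\[
\begin{aligned}
\Phi_i(\zeta_s)-\Phi_i(\eta_i)&\le-2sc_i+o(s),\\
\Ent(\zeta_s)-\Ent(\eta_i)&\le s\bigl(\Ent(\sigma_i')-\Ent(\eta_i)-Kc_i\bigr)+o(s),\\
-\int v_i\,\dd(\zeta_s-\eta_i)&\le sc_i+s\,\sP_{\eta_i}(v_i)+o(s).
\end{aligned}
\]
Since $\eta_i$ minimizes $F_{i,v_i}$, it follows that
\[
(1+\tau K)c_i+\tau\Ent(\eta_i)\le\tau\Ent(\sigma_i')+\sP_{\eta_i}(v_i).
\]
Average over $i$, and use \eqref{eq:tv}, \eqref{eq:choice} and \eqref{eq:energy}. One term $\sB_M(\mu)$ cancels on each side. After division by $\tau$ we obtain
\begin{equation}\label{eq:approx-jensen}
\Ent(\mu^M)+K\sB_M(\mu^M)\le\sum_i\lambda_i\Ent(\sigma_i')+O\Bigl(\frac1M+\sum_i\lambda_iM\theta_i\Bigr),
\end{equation}
where the implied constant depends only on $K$ and $\tau$.

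\medskip\noindent\emph{Step 4: Removal of the truncation.}

Let $M\to\infty$. The numbers $m_M$ are nondecreasing and bounded by $\inf(\sB+\tau\Ent)<\infty$. Hence
\[
\sB_M(\mu^M)-\sB_{M/2}(\mu^M)\le m_M-m_{M/2}\longrightarrow0 .
\]
Using $\pi_i$ as a competitor gives $\frac M2\theta_i\le\sC_M(\eta_i,\sigma_i)-\sC_{M/2}(\eta_i,\sigma_i)$. Together with \eqref{eq:tv} and \eqref{eq:choice}, this shows that $M\theta_i\to0$.

Let $\rho,\rho',q$ be the densities of $\sigma_i$, $\sigma_i'$ and $(p_1)_\#(\pi_i|_H)$. Then $\rho'\to\rho$ in $L^1(\mm)$. Since $\rho'\le\rho+q$ and $q\le e^{6M/\tau}$,
\[
\rho'\log\rho'\le2\rho\log^+(2\rho)+2q\log^+(2q),\qquad
\int q\log^+(2q)\,\dd\mm\le\theta_i\Bigl(\frac{6M}\tau+\log2\Bigr)\to0 .
\]
Fatou's lemma yields $\limsup_M\Ent(\sigma_i')\le\Ent(\sigma_i)$.

The entropies of the $\mu^M$ are bounded, so a subsequence converges weakly to some $\mu_\tau\in\cD$. Along it,
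\[
\liminf\Ent(\mu^M)\ge\Ent(\mu_\tau),\qquad\liminf\sB_M(\mu^M)\ge\sup_{M_0}\sB_{M_0}(\mu_\tau)=\sB(\mu_\tau).
\]
As $m_M\le\inf(\sB+\tau\Ent)$, the measure $\mu_\tau$ minimizes $\sB+\tau\Ent$, and both sequences converge to these lower bounds. Thus \eqref{eq:approx-jensen} gives, for either sign of $K$,
\begin{equation}\label{eq:penalized}
\Ent(\mu_\tau)+K\sB(\mu_\tau)\le\sum_i\lambda_i\Ent(\sigma_i).
\end{equation}

\medskip\noindent\emph{Step 5: Removal of the penalization.}

For every $\zeta\in\cD$ we have $\sB(\mu_\tau)\le\sB(\zeta)+\tau\Ent(\zeta)$. Hence $\sB(\mu_\tau)\to\frac12\Var$ as $\tau\downarrow0$. By \eqref{eq:penalized}, the entropies of the $\mu_\tau$ stay bounded. By lower semicontinuity, any weak limit point is a barycenter satisfying \eqref{eq:jensen}.
\end{proof}

\section{Proofs of the main theorems and the corollaries}\label{sec:proofs}

We first recover displacement convexity from a single weight vector.

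\begin{lemma}[Two marginals]\label{lem:two-point}
In either setting, let $(\cD,W_2)$ be a length space and $n\ge2$. Then $\BCD_\lambda(K,\infty)$ implies $\CDc(K,\infty)$. For $n=2$ the two conditions are equivalent.
\end{lemma}

\begin{proof}
Let $\eta_0,\eta_1\in\cD$ be at distance $W<\infty$, and put $a=\lambda_1$. Take $\mu_1=\eta_1$ and $\mu_2=\dots=\mu_n=\eta_0$. A measure at distances $r_0,r_1$ from $\eta_0,\eta_1$ satisfies
\[
(1-a)r_0^2+ar_1^2\ge a(1-a)(r_0+r_1)^2\ge a(1-a)W^2,
\]
with equality exactly when $r_0=aW$ and $r_1=(1-a)W$. The length property gives $\Var=a(1-a)W^2$. Hence the barycenters are the intermediate points at time $a$, and \eqref{eq:jensen} is \eqref{eq:cd} at $s=a$. In particular, $\CDc(K,\infty)$ implies $\BCD_\lambda(K,\infty)$ when $n=2$.

Assuming $\BCD_\lambda(K,\infty)$, repeat the construction, each time dividing every interval in the ratio $a:(1-a)$. This defines $\eta_s$ on a dense set of times, with $W_2(\eta_s,\eta_t)=|s-t|W$. At each new time, $\Ent(\eta_s)-\frac K2s^2W^2$ is at most the affine interpolation of its values at the two neighbouring times. By induction, \eqref{eq:cd} holds on the dense set. It extends to $[0,1]$ by \eqref{eq:complete}.
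\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $\BCD_\lambda(K,\infty)$. Lemma~\ref{lem:two-point} gives $\CDc(K,\infty)$, and Theorem~\ref{thm:hilbert} with $\omega(r)=|K|r^2/2$ gives infinitesimal Hilbertianity. Thus $\RCD(K,\infty)$ holds. On an $\RCD(K,\infty)$ metric measure space, every finite weighted family in $\cD$ has a barycenter satisfying \eqref{eq:jensen}, by \cite[Theorems~1.3 and~1.4]{HLZ}. This is $\BCD(K,\infty)$, which contains $\BCD_\lambda(K,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extended}]
One implication in (i) is Proposition~\ref{prop:evi}. The other is the argument of \cite{HLZ}, which we recall. Given $\sigma_i\in\cD$ with finite variance, let $\sB=\sum_i\lambda_i\sC(\cdot,\sigma_i)$ and $b=\inf_{\cD}\sB$. Choose $\nu_h\in\cD$ with $\sB(\nu_h)\le b+h^2$, and let $\eta_h$ be an $h$-step from $\nu_h$. Averaging \eqref{eq:step} gives
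\[
e^{Kh}\bigl(\sB(\eta_h)-b\bigr)+I(h)\Bigl(\Ent(\eta_h)+Kb-\sum_i\lambda_i\Ent(\sigma_i)\Bigr)\le h^2 .
\]
As $h\downarrow0$, it follows that $\sB(\eta_h)\to b$ and $\limsup\Ent(\eta_h)\le\sum_i\lambda_i\Ent(\sigma_i)-Kb$. A weak limit point of $\eta_h$ is then a barycenter satisfying \eqref{eq:jensen}.

For (ii), Lemma~\ref{lem:two-point} and Theorem~\ref{thm:hilbert} show that $\BCD_\lambda(K,\infty)$ implies $\RCD(K,\infty)$. This in turn implies $\BCD(K,\infty)$ by Proposition~\ref{prop:converse}. The last assertion combines Propositions~\ref{prop:converse} and~\ref{prop:evi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:banach}]
A separable Hilbert space with a nondegenerate Gaussian measure is $\RCD(0,\infty)$ \cite{ASZ,AGSRCD}. This gives one direction.

Conversely, suppose that $(E,\|\cdot\|,\mm)$ satisfies $\BCD_\lambda(K,\infty)$. It is $\RCD(K,\infty)$ by Theorem~\ref{thm:main}, so \eqref{eq:cd} holds along every $W_2$-geodesic with endpoints in $\cD$ \cite{AGMR,DS}. For $p\in E^*$, define $|\D p|$ by cutoff and locality; then $|\D p|\le\|p\|_*$. We claim that equality holds almost everywhere. Granting this, \ref{S4} gives the parallelogram identity for $\|\cdot\|_*$, so $E^*$ and $E$ are Hilbert spaces.

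Fix a unit vector $v$, a number $\varepsilon\in(0,\frac12)$, and a Borel set $A\subset B_\varepsilon(x)$ of positive measure. Let $\mu_0,\mu_1$ be the normalized restrictions of $\mm$ to $A$ and to $B_\varepsilon(x+v)$, and let $L$ bound their densities. Moving an optimal coupling along straight segments gives a plan $\pi$ on curves, whose marginals $\mu_t$ form a geodesic.

We bound $\mu_t$ by the restriction argument of \cite[Section~3]{AGSRCD}. Suppose that $\mu_t(S)=\alpha>0$, and restrict $\pi$ to the segments that lie in $S$ at time $t$. After normalization this again defines a geodesic, with endpoint densities at most $L/\alpha$. By \eqref{eq:cd},
\[
-\log\mm(S)\le\log(L/\alpha)+|K|.
\]
Hence $\mu_t\le Le^{|K|}\mm$ for all $t$. Relaxed gradients are upper gradients along plans with bounded speed and bounded marginal densities \cite{AGSheat}. Therefore
\[
t\bigl(p(v)-2\varepsilon\|p\|_*\bigr)\le\int p\,\dd(\mu_t-\mu_0)\le(1+2\varepsilon)\int_0^t\!\!\int|\D p|\,\dd\mu_s\,\dd s .
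\]
As $s\downarrow0$, the densities of $\mu_s$ converge weakly$^*$ to that of $\mu_0$, and their supports stay in a fixed ball. So the mean of $|\D p|$ over $A$ is at least $(p(v)-2\varepsilon\|p\|_*)/(1+2\varepsilon)$. Since $A$ and $x$ are arbitrary and $E$ is separable, this lower bound holds almost everywhere. Let $\varepsilon\downarrow0$ and $p(v)\uparrow\|p\|_*$ along sequences.
\end{proof}

For $1<N<\infty$, put $\kappa=K/N$ and $U_N=e^{-\Ent/N}$. Let $s_\kappa$ solve $s''+\kappa s=0$ with $s(0)=0$ and $s'(0)=1$. The condition $\BCD(K,N)$ of \cite{HLZ,HL2} asks that every finite weighted family in $\cD$ have a barycenter $\bar\mu$ whose distances $r_i=W_2(\bar\mu,\mu_i)$ satisfy $\kappa r_i^2<\pi^2$ and
\begin{equation}\label{eq:bcdkn}
\sum_i\lambda_i\frac{r_i}{s_\kappa(r_i)}U_N(\mu_i)\le U_N(\bar\mu)\sum_i\lambda_i\frac{r_is_\kappa'(r_i)}{s_\kappa(r_i)} .
\end{equation}
Both coefficients are read as $1$ when $r_i=0$.

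\begin{corollary}[Finite dimension]\label{cor:finite}
A geodesic metric measure space is $\RCD(K,N)$ if and only if it satisfies this condition for one fixed weight vector $\lambda$ with $n\ge3$.
\end{corollary}

\begin{proof}
Necessity is due to \cite{HLZ}; see also \cite{HL2}. For sufficiency, note that $r_i^2\le\Var/\lambda_i$. When the variance is small, all coefficients in \eqref{eq:bcdkn} are therefore $1+O(\Var)$. The arithmetic--geometric mean inequality then gives \eqref{eq:first-order} with $\omega(r)=O(r^2)$. By Theorem~\ref{thm:hilbert}, the space is infinitesimally Hilbertian.

Next take the family used in Lemma~\ref{lem:two-point}, with $W>0$. By the addition formula for $s_\kappa$, \eqref{eq:bcdkn} becomes
\[
s_\kappa((1-a)W)\,U_N(\eta_0)+s_\kappa(aW)\,U_N(\eta_1)\le s_\kappa(W)\,U_N(\eta_a).
\]
The left-hand side is positive and $\kappa W^2<4\pi^2$, so $\kappa W^2<\pi^2$. Let $y$ solve $y''=-\kappa W^2y$ with $y(0)=U_N(\eta_0)$ and $y(1)=U_N(\eta_1)$. On every subinterval, $y$ satisfies the corresponding relation with equality. The same subdivision as before thus produces a geodesic with $U_N(\eta_s)\ge y(s)$. This is the entropic condition $\CDc^e(K,N)$. Together with infinitesimal Hilbertianity, it is equivalent to $\RCD(K,N)$ by \cite[Theorem~3.17]{EKS} and \cite{CM,Li}.
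\end{proof}

\begin{remark}[The length assumption is necessary]\label{rem:arc}
Equip $[0,1]$ with Lebesgue measure and the chordal distance $\sd(x,y)=|e^{\mathrm ix}-e^{\mathrm iy}|$. This is not a length space, so it is not $\RCD(K,\infty)$ for any $K$. It does satisfy $\BCD(-2,\infty)$.

Indeed, $\sd^2=2-2\cos(x-y)$ is convex in $x-y\in[-1,1]$, so monotone couplings are optimal. If $q_j$ is the quantile function of $\mu_j\in\cD$, then $q=\arg\sum_j\lambda_je^{\mathrm iq_j}$ is the quantile function of a barycenter $\bar\mu$. Differentiating $\sum_j\lambda_j\sin(q_j-q)=0$ gives $q'\ge\sum_j\lambda_j\cos(q_j-q)\,q_j'>0$ almost everywhere. Now use the concavity of the logarithm and the bound $-\log\cos r\le2-2\cos r$ for $|r|\le1$:
\[
\Ent(\bar\mu)=-\int_0^1\log q'\le\sum_j\lambda_j\Ent(\mu_j)+\Var .
\]
This space has no nonconstant geodesic. Examples of BCD spaces with few geodesics were asked for in \cite{HLZSurvey}.
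\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{AguehCarlier} M.~Agueh and G.~Carlier, Barycenters in the Wasserstein space, \emph{SIAM J. Math. Anal.} 43 (2011).
\bibitem{ACD} L.~Ambrosio, M.~Colombo and S.~Di~Marino, Sobolev spaces in metric measure spaces: reflexivity and lower semicontinuity of slope, arXiv:1212.3779.
\bibitem{AES} L.~Ambrosio, M.~Erbar and G.~Savar\'e, Optimal transport, Cheeger energies and contractivity of dynamic transport distances in extended spaces, \emph{Nonlinear Anal.} 137 (2016).
\bibitem{AGMR} L.~Ambrosio, N.~Gigli, A.~Mondino and T.~Rajala, Riemannian Ricci curvature lower bounds in metric measure spaces with $\sigma$-finite measure, \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{AGSbook} L.~Ambrosio, N.~Gigli and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.
\bibitem{AGSheat} L.~Ambrosio, N.~Gigli and G.~Savar\'e, Calculus and heat flow in metric measure spaces and applications to spaces with Ricci bounds from below, \emph{Invent. Math.} 195 (2014).
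\bibitem{AGSRCD} L.~Ambrosio, N.~Gigli and G.~Savar\'e, Metric measure spaces with Riemannian Ricci curvature bounded from below, \emph{Duke Math. J.} 163 (2014).
\bibitem{ASZ} L.~Ambrosio, G.~Savar\'e and L.~Zambotti, Existence and stability for Fokker--Planck equations with log-concave reference measure, \emph{Probab. Theory Related Fields} 145 (2009).
\bibitem{BCP} J.~Bigot, E.~Cazelles and N.~Papadakis, Penalization of barycenters in the Wasserstein space, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{CEK} G.~Carlier, K.~Eichinger and A.~Kroshnin, Entropic-Wasserstein barycenters: PDE characterization, regularity, and CLT, \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{CarlierEkeland} G.~Carlier and I.~Ekeland, Matching for teams, \emph{Econom. Theory} 42 (2010).
\bibitem{CM} F.~Cavalletti and E.~Milman, The globalization theorem for the curvature-dimension condition, \emph{Invent. Math.} 226 (2021).
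\bibitem{Chelidze} G.~Chelidze, On a characterisation of inner product spaces, \emph{Georgian Math. J.} 8 (2001), 231--236.
\bibitem{DS} S.~Daneri and G.~Savar\'e, Eulerian calculus for the displacement convexity in the Wasserstein distance, \emph{SIAM J. Math. Anal.} 40 (2008).
\bibitem{EKS} M.~Erbar, K.~Kuwada and K.-T.~Sturm, On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces, \emph{Invent. Math.} 201 (2015).
\bibitem{Gigli} N.~Gigli, On the differential structure of metric measure spaces and applications, \emph{Mem. Amer. Math. Soc.} 236 (2015).
\bibitem{GKO} N.~Gigli, K.~Kuwada and S.~Ohta, Heat flow on Alexandrov spaces, \emph{Comm. Pure Appl. Math.} 66 (2013).
\bibitem{HL1} B.-X.~Han and D.-Y.~Liu, Wasserstein barycenter convexity detects Hilbertian geometry, arXiv:2606.28213.
\bibitem{HL2} B.-X.~Han and D.-Y.~Liu, On the geometry of Wasserstein barycenter II: Riemannian rigidity, essential non-branching, and Finsler models, arXiv:2609.19564.
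\bibitem{HLZ} B.-X.~Han, D.-Y.~Liu and Z.-N.~Zhu, On the geometry of Wasserstein barycenter I, arXiv:2412.01190.
\bibitem{HLZSurvey} B.-X.~Han, D.-Y.~Liu and Z.-N.~Zhu, Barycenter curvature-dimension condition for extended metric measure spaces, arXiv:2502.06793.
\bibitem{KimPass} Y.-H.~Kim and B.~Pass, Wasserstein barycenters over Riemannian manifolds, \emph{Adv. Math.} 307 (2017).
\bibitem{Li} Z.~Li, The globalization theorem for $\mathrm{CD}(K,N)$ on locally finite spaces, \emph{Ann. Mat. Pura Appl.} 203 (2024).
\bibitem{LottVillani} J.~Lott and C.~Villani, Ricci curvature for metric-measure spaces via optimal transport, \emph{Ann. of Math.} 169 (2009).
\bibitem{McCann} R.~J.~McCann, A convexity principle for interacting gases, \emph{Adv. Math.} 128 (1997).
\bibitem{Minty} G.~J.~Minty, On the extension of Lipschitz, Lipschitz--H\"older continuous, and monotone functions, \emph{Bull. Amer. Math. Soc.} 76 (1970).
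\bibitem{Savare} G.~Savar\'e, Sobolev spaces in extended metric-measure spaces, arXiv:1911.04321.
\bibitem{Sturm} K.-T.~Sturm, On the geometry of metric measure spaces I, \emph{Acta Math.} 196 (2006).
\bibitem{SY} K.~Suzuki and T.~Yokota, Stability of synthetic Ricci curvature lower bounds for inverse limit extended metric measure spaces, arXiv:2606.14322.
\bibitem{Villani} C.~Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
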